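\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\bh}{\mathbf h}
\newcommand{\bc}{\mathbf c}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\sT}{\mathsf T}
\newcommand{\sR}{\mathsf R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\NN}[1]{|\!|\!|#1|\!|\!|}
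\newcommand{\jb}[1]{\langle#1\rangle}

\begin{document}

\title[Three-dimensional Prandtl equations]{The three-dimensional Prandtl equations in Gevrey spaces: bounded data and a single Gevrey direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two local existence and uniqueness theorems for the three-dimensional Prandtl equations with Gevrey index in $[1,2]$ and non-constant outer flow. In the first, the initial velocity is Gevrey in the tangential variables and merely bounded in the normal one. No structure, normal derivative, decay or compatibility condition is assumed. In the second, one tangential component is monotone, secondary flow is allowed, and Gevrey regularity is required in only one direction, along the level curves of the normalized monotone component. Seven derivatives suffice in the other tangential direction. We also show that the second theorem becomes false if the level curves are replaced by horizontal lines.
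\end{abstract}

\subjclass[2020]{35Q35, 76D10}
\keywords{3D Prandtl boundary layer, Gevrey class, anisotropic regularity, Crocco transformation}
\maketitle

\section{Introduction and main results}

When the viscosity of an incompressible fluid tends to zero near a rigid wall, the no-slip condition creates a thin layer in which the Euler approximation fails. The Prandtl system models the flow in this layer. Its normal velocity is recovered from the tangential one at the cost of a tangential derivative, and no tangential diffusion compensates for the loss. A basic question is therefore how much regularity the data must have.

In two dimensions, finite regularity suffices for data that are monotone in the normal variable. Oleinik \cite{OS} proved this with the Crocco transformation, and energy proofs were given in \cite{AWXY,MW}. Without monotonicity the system was first solved for analytic data \cite{SC,KV}. Incompatible analytic data are treated in \cite{CLS}, and data that are monotone in some regions and analytic in others in \cite{KMVW}. Analyticity was relaxed to Gevrey regularity in \cite{GM,LY2} for data with non-degenerate critical points. Dietert and G\'erard-Varet \cite{DG} then reached the index $2$ with no structural condition. This index matches the linear instability found in \cite{GD}; see also \cite{DK}.

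In three dimensions monotonicity does not prevent instability. Liu, Wang and Yang \cite{LWY2} showed that a monotone shear flow with secondary flow amplifies frequencies of size $k$ at a rate $\sqrt k$. Solutions of finite regularity have been constructed when there is no secondary flow \cite{LWY1,QW}. Li and Yang \cite{LY} proved well-posedness for data of Gevrey index $\sigma\in\,]1,2]$ in both tangential variables, when one component has a single surface of non-degenerate critical points. Li, Masmoudi and Yang \cite{LMY} removed this structural condition, for zero outer flow. Both papers assume five normal derivatives in weighted spaces and compatibility conditions up to the fourth normal derivative. Finally, \cite[Proposition 2]{LWY2} shows that the system \emph{linearized at a shear flow} with one monotone component is solvable for data that are analytic in one tangential variable and Sobolev in the other.

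We improve the theorems of \cite{LY,LMY} in two directions. First we replace all their hypotheses in the normal variable by boundedness. Then we show, for the nonlinear system, that monotonicity of one component makes Gevrey regularity unnecessary in one tangential variable.

Write $X=(x,y)\in\T^2$, $\nabla=(\p_x,\p_y)$, $\bu=(u,v)$ and
\[
L=\p_t+\bu\cdot\nabla+w\p_z-\p_z^2 .
\]
The Prandtl system in $\T^2\times\mathbb R_+$ is
\begin{equation}\label{P}
L\bu+\nabla p=0,\qquad \dv\bu+\p_zw=0,\qquad (\bu,w)|_{z=0}=0,\qquad \bu|_{t=0}=\bu_0,
\end{equation}
with the far field condition
\begin{equation}\label{far}
\lim_{z\to\infty}\bu=\bU(t,X).
\end{equation}
The outer flow $\bU=(U,V)$ is $C^1$ on $[0,T_0]\times\T^2$ and obeys $\p_t\bU+\bU\cdot\nabla\bU+\nabla p=0$. A solution is \emph{classical} if $\bu$ is bounded, $\bu(t)\to\bu_0$ in $L^1_{\rm loc}$, and $\bu,\p_t\bu,\nabla\bu,\p_z\bu,\p_z^2\bu,w,\p_zw$ are continuous for $t>0$, $z\ge0$.

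We call $\theta(t,X,z)$ a \emph{normal coordinate} if it is the inverse, in the last variable, of
\begin{equation}\label{Z}
z=Z(t,X,\theta)=\int_0^\theta\frac{d\theta'}{q(t,X,\theta')},
\end{equation}
where $q$ is continuous and lies between two positive constants. Thus $q=\p_z\theta$.

\begin{definition}\label{def}
Let $D$ be the gradient in some of the tangential variables. The space $\mathcal G^\sigma_r(D)$ consists of the functions $\varphi(X,\theta)$ such that, for some $C$ and all $\alpha$,
\[
\sup_{j\ge0}\nm{D^\alpha\varphi}_{L^2(j,j+1;H^r_X)}+\max_{|\beta|\le2}\sup_X\nm{\p_X^\beta D^\alpha\varphi(X,\cdot)}_{C^{1/2}([0,\infty[)}\le C^{|\alpha|+1}(|\alpha|!)^\sigma .
\]
Suprema in $X$ are essential suprema. A continuous function $f(t,X,\theta)$, $0\le t\le T$, is \emph{regular} if $f(t)\in\mathcal G^\sigma_r(D)$ with $C$ independent of $t$, and $f_t,f_\theta,f_{\theta\theta}$ are continuous for $t>0$ with
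\[
t^{1/4}|f_\theta|+t^{3/4}\big(|f_t|+|f_{\theta\theta}|\big)\le C.
\]
When $D$ is the full tangential gradient, these notions do not depend on $r$.
\end{definition}

Let $\bh(t,X,\theta)$ be the bounded solution of $\bh_t=\bh_{\theta\theta}$, $\bh|_{\theta=0}=0$, with initial value $\bu_0(X,\theta)$. Our first result is the following.

\begin{theorem}\label{thmA}
Let $1\le\sigma\le2$, and suppose that for all $\alpha$
\begin{equation}\label{hypA}
\nm{\p_X^\alpha\bu_0}_{L^\infty}+\nm{\p_X^\alpha(\nabla p,\p_t\nabla p)}_{L^\infty}\le C^{|\alpha|+1}(|\alpha|!)^\sigma .
\end{equation}
For some $T>0$, the system \eqref{P} has exactly one classical solution on $[0,T]$ with the following property: there is a normal coordinate with $L\theta=0$ in which $\big(t^{-1/2}(q^2-1),\,\bu-\bh\big)$ is regular for $D=\nabla$ and vanishes at $t=0$. In the original variables this solution satisfies, for every $R>0$,
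\begin{equation}\label{phys}
\sup_{0<t\le T,\ X\in\T^2,\ z\le R}|\p_X^\alpha\bu(t,X,z)|\le C_R^{|\alpha|+1}(|\alpha|!)^\sigma .
\end{equation}
If $\bu_0\to\bU(0,\cdot)$ uniformly as $z\to\infty$, then \eqref{far} holds.
\end{theorem}

\begin{remark}
By Sobolev embedding, initial data with the norms of \cite{LY,LMY} satisfy \eqref{hypA}. So do profiles that are discontinuous in $z$ or have no limit at infinity, and the impulsive start $\bu_0=\bU(0,X)$ of a Gevrey outer flow.
\end{remark}

For the second result we assume that $u_0$ is monotone.

\begin{assumption}\label{ass}
The functions $U,V,p$ are Gevrey of index $\sigma$ on $[0,T_0]\times\T^2$. We have $v_0|_{z=0}=0$ and $u_0=U(0,X)F(\theta_0)$ for a normal coordinate $\theta_0(X,z)$, and one of the following holds.
\begin{itemize}
\item[(a)] $U>0$ and $F(\theta)=1-e^{-\theta}$. We then set $g_0=\dfrac{Uv_0-Vu_0}{U(U-u_0)}\Big|_{t=0}$.
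\item[(b)] $U\equiv1$, and $F:[0,\infty[\,\to[0,1[$ is a smooth bijection such that $F'>0$ and $F''/F'$ is bounded with all its derivatives. We then set $g_0=v_0$.
\end{itemize}
As functions of $(x,y,\theta_0)$, both $a_0=(\p_z\theta_0)^2$ and $g_0$ belong to $\mathcal G^\sigma_r(\p_y)$.
\end{assumption}

In case (a) the condition on $u_0$ is Oleinik's: $\p_zu_0$ is comparable to $U-u_0$. Case (b) includes algebraic convergence to the outer flow. The Gevrey derivative is taken along the curves on which $x$ and $u_0/U$ are constant. An example for (a) is
\[
u_0=U(1-e^{-\gamma z}),\qquad v_0=V(1-e^{-\gamma z})+Ue^{-\gamma z}g_0(x,y,\gamma z),
\]
with any $\gamma=\gamma(x,y)>0$ and $g_0$ in $\mathcal G_r^\sigma(\p_y)$ such that $g_0|_{\theta=0}=0$.

To describe the regularity that propagates, we introduce a new time $\tau(t,X)$ by
\begin{equation}\label{clock}
\tau_t+\bU\cdot\nabla\tau=U,\qquad \tau|_{t=0}=0 .
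\end{equation}
For small $t$ we have $\tau_t>0$, and in case (b) $\tau=t$. Given $\bu$, define $N,\theta,a,g$ by
\begin{equation}\label{unk}
N=\tau_t+\bu\cdot\nabla\tau,\quad u=NF(\theta),\quad a=\Big(\frac{\tau_t\,\p_z\theta}{N}\Big)^2,\quad
g=\begin{cases}\frac{Uv-Vu}{U(N-u)}&\text{in case (a)},\\ v&\text{in case (b)}.\end{cases}
\end{equation}

\begin{theorem}\label{thmB}
Let $1\le\sigma\le2$, let $r\ge7$ be an integer, and let Assumption \ref{ass} hold. For some $T>0$, the problem \eqref{P}--\eqref{far} has exactly one classical solution on $\{0\le\tau\le T\}$ such that $N>0$, $\theta$ is a normal coordinate, and $(a,g)$, as a function of $(\tau,x,y,\theta)$, is regular for $D=\p_y$ with initial value $(a_0,g_0)$. In particular, the Sobolev index $r$ and the Gevrey index $\sigma$ are both preserved.
\end{theorem}

The linear result in \cite{LWY2} suggests a simpler statement, in which $\p_y$ is taken at fixed $z$. For the nonlinear system that statement is false, even with analyticity in $y$.

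\begin{theorem}\label{thmC}
Let $r\ge7$ be an integer, $\bU=(1,0)$ and $p=0$. Let $\phi\not\equiv0$ be smooth on $[0,\infty[$, with $\phi(0)=0$ and $\phi',\phi''$ bounded. Put $\xi(x)=\sum_{j\ge1}j^{-2}2^{-jr}\cos(2^jx)\in C^r(\T)$. For small $\delta>0$ define
\[
u_0=\tanh\zeta,\quad v_0=0,\qquad\text{where}\quad z=\zeta+\delta\phi(\zeta)\big(\sin y+\xi(x)\big).
\]
These data satisfy Assumption \ref{ass}. However, for no $T>0$ does \eqref{P} have a classical solution such that $u$ is continuous up to $t=0$ and, in the variables $(t,x,y,z)$ and for all $m$ and $R$,
\[
v,\ \p_zu,\ \p_y^mu\in L^\infty\big(]0,T[\times\T^2\times]0,R[\big),\qquad
u,\ v,\ \p_zu\in L^\infty\big(0,T;L^2(\T_y\times]0,R[;H^r_x)\big).
\]
\end{theorem}

For $\phi(\zeta)=\zeta$ these data are analytic in $(y,z)$ with values in $C^r_x$. For $\phi$ compactly supported in $]0,\infty[$ they equal the shear profile $\tanh z$ near the wall and near infinity, so the failure is not a matter of compatibility or decay.

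\begin{remark}
The instabilities in \cite{GD,LWY2} indicate that neither $\sigma\le2$ nor the monotonicity of $u_0$ can be dropped from Theorem \ref{thmB}. We do not prove this for the nonlinear system, and we do not claim that $r\ge7$ is optimal. Uniqueness is proved in the classes stated above. We do not study the propagation of the weighted norms of \cite{LY,LMY}, which are in general infinite for our data.
\end{remark}

Section \ref{s2} introduces a model system that covers Theorems \ref{thmA} and \ref{thmB} and states its a priori estimate. That estimate is proved in Sections \ref{s3}--\ref{s5}, where the model system is also solved. The three theorems are proved in Section \ref{s6}.

\section{Notations and methodology}\label{s2}

\subsection{Notations}
In Sections \ref{s2}--\ref{s5} we take $X\in\T^d$ and $x=X_1$. The operator $\nabla$ is the gradient in $X$, and $D$ is the gradient in the last $n$ variables, $1\le n\le d$. We fix $1\le\sigma\le2$ and an integer
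\begin{equation}\label{r}
r>n+\tfrac d2+\tfrac92 .
\end{equation}
For $\alpha\in\mathbb Z_+^n$ and $0<\rho\le1$ put $\jb\alpha=|\alpha|+1$ and $M_\alpha=M_\alpha(\rho)=\rho^{|\alpha|}/(|\alpha|!)^\sigma$. For functions on $\T^d$ we use
\[
|\varphi|_*=\sum_\alpha M_\alpha\nm{D^\alpha\varphi}_{W^{2,\infty}},\qquad
\nm\varphi_s^2=\sum_\alpha\sum_{|\beta|\le r}\jb\alpha^{2s}M_\alpha^2\nm{\p_X^\beta D^\alpha\varphi}_{L^2}^2 ,
\]
and $(\cdot,\cdot)_s$ is the inner product of $\nm\cdot_s$. Note that $|(\varphi,\psi)_s|\le\nm\varphi_{s-1/2}\nm\psi_{s+1/2}$.

Let $\mathcal Q=[\frac12,1]\times[0,\infty[$, and let $C^{k+1/2}(\mathcal Q)$ be the parabolic H\"older space of order $k+\frac12$ in $\theta$ and half that order in time. For $\varphi(t,X,\theta)$ and $k\in\{0,1,2\}$ set
\[
[\varphi]_{k,\gamma;t}=\max_{|\beta|\le2}\ \sup_X\ \sup_{0<s\le t}s^{-\gamma}\big\|(\p_X^\beta\varphi)(s\,\cdot,X,\sqrt s\,\cdot)\big\|_{C^{k+1/2}(\mathcal Q)} .
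\]
The weights $\gamma$ add under multiplication, and $\p_\theta$ maps the class $(k,\gamma)$ to the class $(k-1,\gamma-\frac12)$.

A function $\varphi(t,X,\theta)$ is a \emph{coefficient of class $0$} if $[\p_X^\beta\varphi]_{0,0;T_0}\le C^{|\beta|+1}(|\beta|!)^\sigma$ for all $\beta$ and some $T_0>0$. It is of \emph{class $1$} if $\varphi$, $t^{1/4}\varphi_\theta$ and $t\varphi_t$ are of class $0$.

The unknown will be $f=(a,g)$, with $a$ scalar and $g$ vector valued. Fix a vector $\ell$ of coefficients of class $1$. A \emph{nonlinearity of class $i$} is a polynomial in $f$ and $(1-t\,\ell\cdot g)^{-1}$ with coefficients of class $i$.

\subsection{Difficulties and methodologies}
The derivative loss in \eqref{P} comes from $w\p_z\bu$. This term disappears in a normal coordinate for which $L\theta$ is prescribed. The equation for $\bu$ then contains $q$ but no derivative of $q$, while the equation for $q$ contains $\dv\bu$. So one derivative is lost in two equations, which leads to the index $2$. The choice $L\theta=0$ is a nonlinear counterpart of the auxiliary functions of \cite{DG,LMY}. We share the loss between the two equations by an extra factor $|\alpha|$ in the norm, as in \cite{LY,LMY}.

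If $u$ is monotone and $U$ is constant, the Crocco choice $u=F(\theta)$ makes the velocity in the $x$ direction independent of $X$. Derivatives in $y$ then produce no derivatives in $x$, and $\dv\bu=\p_yv$. For a general outer flow, the usual Crocco variable $u/U$ does not have this property. The time \eqref{clock} restores it: measured in $\tau$, the velocity in the $x$ direction is $u/N$, which runs from $0$ at the wall to $1$ at infinity.

Finally, $\p_\theta$ does not commute with $F(\theta)\p_x$. We therefore take no normal derivatives in the energy, and control $g_{\theta\theta}$ by Schauder estimates at a lower tangential order.

All cases lead to the following model system, in which $\cD=\p_t+F(\theta)\p_x+c\cdot D$:
\begin{equation}\label{S}
\left\{\begin{aligned}
&\cD g-\kappa\,g_{\theta\theta}=G,\\
&\cD a+\frac\nu t\,a-\kappa\,\p_\theta\cJ=t^{-1/2}B\cdot Dg+A,\qquad \cJ=a_\theta+P\cdot g_\theta+Q,\\
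&g|_{\theta=0}=0,\qquad \cJ|_{\theta=0}=0,\qquad f|_{t=0}=f_0=(a_0,g_0).
\end{aligned}\right.
\end{equation}

\begin{assumption}\label{assS}
The function $F$ is bounded and Lipschitz, and $\nu\in\{0,\frac12\}$. The nonlinearities $\kappa,P,Q$ are of class $1$, and $c,B$ are of class $0$. The term $A$ is a quadratic form in $(t^{-1/4},a_\theta,g_\theta)$ and $G$ is a quadratic form in $(t^{-1/4},g_\theta)$; the coefficients of both are nonlinearities of class $0$. Finally $f_0\in\mathcal G_r^\sigma(D)$, $g_0|_{\theta=0}=0$, $\nu a_0=0$, and $\kappa(t,X,\theta,f_0)\ge2\kappa_0>0$ for small $t$.
\end{assumption}

Since $t^{1/4}$ is a coefficient, $A$ and $G$ may contain terms of lower degree. It is essential that $G$ does not contain $a_\theta$.

\begin{theorem}\label{thmS}
Under Assumption \ref{assS}, the system \eqref{S} has a regular solution on some interval $[0,T]$, with $\kappa\ge\kappa_0$. Every regular solution on $[0,T']$, $T'\le T$, coincides with it. If $f_0=0$, then $|D^\alpha f|\le t^{1/4}C^{|\alpha|+1}(|\alpha|!)^\sigma$.
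\end{theorem}

\subsection{A priori estimate}
Fix $\rho_0\le\frac12$ so small that the Gevrey bounds of $f_0$ and of the coefficients are summable against $M_\alpha(2\rho_0)$. From now on, norms at time $t$ are taken with the radius
\[
\rho(t)=\rho_1e^{-\lambda t^{1/4}},\qquad 0<\rho_1\le\rho_0,\quad \lambda\ge1,\quad \lambda T^{1/4}\le\tfrac14 .
\]
We define
\[
\NN\varphi_{k,\gamma}=\sup_{0<t\le T}\sum_\alpha M_\alpha(\rho(t))\,[D^\alpha\varphi]_{k,\gamma;t},
\]
so that $|\varphi(t,\cdot,\theta)|_*\le t^\gamma\NN\varphi_{0,\gamma}$, and $\NN\varphi_{k,\gamma}\le T^{\gamma'-\gamma}\NN\varphi_{k,\gamma'}$ for $\gamma\le\gamma'$. With $\omega_j(\theta)=e^{-|\theta-j|}$ and
\[
\Theta=\nm{a_\theta}_0+\nm{g_\theta}_1,\qquad \Xi=1+\nm a_{1/2}+\nm g_{3/2},
\]
the energy is
\[
\cE(f)^2=\sup_{j\ge0}\Big\{\sup_{0<t\le T}\int_0^\infty\!\omega_j\big(\nm a_0^2+\nm g_1^2\big)d\theta+\int_0^T\!\!\int_0^\infty\!\omega_j\big(\Theta^2+\lambda t^{-3/4}\Xi^2\big)d\theta\,dt\Big\}.
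\]

The letter $K$ denotes constants depending only on the system and on $f_0$. The letter $C$ denotes constants that may also depend on $\rho_1$ and on the number $R_1$ below. Neither depends on $R_2,\lambda,T$ or $\eps$. We always take $T$ small in terms of $\rho_1$ and $R_1$.

Let $f^0=(a^0,g^0)$ solve $f^0_t=f^0_{\theta\theta}$ with initial value $f_0$ and $a^0_\theta=g^0=0$ at $\theta=0$. The even extension of $a_0$ and the odd extension of $g_0$ are $C^{1/2}$ in $\theta$. The heat kernel and the weighted energy estimate for the heat equation therefore give
\begin{equation}\label{f0}
\NN{f^0}_{2,0}+\NN{f^0_\theta}_{1,-1/4}+\cE(f^0)\le K .
\end{equation}
Let $S_\eps$ be convolution in $X$ with a smooth, even, non-negative approximate identity. It increases none of our norms. Put
\[
\cB_\eps=\big\{f:\ \NN{f-S_\eps f^0}_{2,1/4}\le R_1,\quad \cE(f)\le R_2\big\}.
\]
For $\bar f\in\cB_\eps$, evaluate $\kappa,c,P,Q,G$ and $t^{-1/2}B\cdot Dg+A$ at $\bar f$ and apply $S_\eps$. Call the results $\bar\kappa,\bar c,\bar P,\bar Q,\bar G$ and $\bar A$. Let $\bar\Theta,\bar\Xi$ be the values of $\Theta,\Xi$ at $\bar f$. With $\cT\varphi=F\p_xS_\eps\varphi+S_\eps(\bar c\cdot DS_\eps\varphi)$, consider the linear problem
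\begin{equation}\label{Lin}
\left\{\begin{aligned}
&g_t+\cT g-\bar\kappa g_{\theta\theta}=\bar G,\\
&a_t+\frac\nu t a+\cT a-\bar\kappa\p_\theta\cJ=\bar A,\qquad \cJ=a_\theta+\bar P\cdot g_\theta+\bar Q,\\
&g|_{\theta=0}=0,\qquad\cJ|_{\theta=0}=0,\qquad f|_{t=0}=S_\eps f_0 .
\end{aligned}\right.
\end{equation}
Solutions of linear problems are always meant to be bounded, classical for $t>0$, and to attain their initial value uniformly.

\begin{theorem}[A priori estimate]\label{apriori}
There are $\rho_1,R_1,R_2,\lambda,T$ with the following property. For all small $\eps$ the set $\cB_\eps$ is non-empty, and for every $\bar f\in\cB_\eps$ the problem \eqref{Lin} has a unique solution, which belongs to $\cB_\eps$.
\end{theorem}

We first collect some inequalities. Identify $\varphi$ with the family $(\p_X^\beta D^\alpha\varphi)_{\alpha,|\beta|\le r}$, and extend $\nm\cdot_s$ and $(\cdot,\cdot)_s$ to arbitrary families. Leibniz' formula splits a product into two bilinear families,
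\[
\varphi\psi=\sT(\varphi,\psi)+\sR(\varphi,\psi),
\]
where $\sR$ consists of the terms in which $|\beta|=r$ and all of $\p_X^\beta$ falls on $\varphi$.

\begin{lemma}\label{basic}
Let $0<\rho\le1$. The implicit constants below depend only on $r$ and $d$.
\begin{itemize}
\item[(i)] We have
\begin{gather*}
\sum_\alpha M_\alpha\big(\jb\alpha^2\nm{D^\alpha\psi}_{L^\infty}+\jb\alpha\nm{D^\alpha\psi}_{W^{1,\infty}}\big)+\frac1\rho\sum_{\alpha\neq0}\jb\alpha M_\alpha\nm{D^\alpha\psi}_{L^\infty}\lesssim|\psi|_*,\\
\sum_\alpha\jb\alpha^{2k}M_\alpha^2\nm{D^\alpha\psi}_{H^{r-k}}^2\lesssim\nm\psi_0^2\qquad(k=0,\dots,r).
\end{gather*}
\item[(ii)] $|\varphi\psi|_*\lesssim|\varphi|_*|\psi|_*$ and $\NN{\varphi\psi}_{k,\gamma+\gamma'}\lesssim\NN\varphi_{k,\gamma}\NN\psi_{k,\gamma'}$. For $0\le s\le2$,
\[
\nm{\varphi\psi}_s\lesssim|\varphi|_*\nm\psi_s+\nm\varphi_s|\psi|_*,\qquad \nm{\sR(\varphi,\psi)}_s\lesssim\nm\varphi_s|\psi|_* .
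\]
\item[(iii)] $\nm{\sT(\varphi,\psi)}_1\lesssim|\varphi|_*\nm\psi_1+\nm\varphi_0|\psi|_*$.
\item[(iv)] For $s\in\{0,1\}$, $\ |(c\cdot D\psi,\psi)_s|\lesssim\rho^{-1}\big(|c|_*\nm\psi_{s+1/2}+\nm c_{1/2}|\psi|_*\big)\nm\psi_{s+1/2}$.
\item[(v)] Let $\varphi\ge\kappa_0$ and $|\varphi|_*\le K$, and let $\rho$ be small in terms of $K,\kappa_0$. Then, with $K'=K'(K,\kappa_0)$,
\begin{align*}
(\sT(\varphi,\psi),\psi)_1&\ge\tfrac12\kappa_0\nm\psi_1^2-K'(1+\nm\varphi_0^2)|\psi|_*^2,\\
(\varphi\psi,\psi)_0&\ge\tfrac12\kappa_0\nm\psi_0^2-K'(1+\nm\varphi_0^2)|\psi|_*^2 .
\end{align*}
\item[(vi)] $\nm{\varphi D\psi}_{-1/2}\lesssim\rho^{-1}|\varphi|_*\nm\psi_{3/2}+\nm\varphi_0|\psi|_*$.
\end{itemize}
Parts (i)--(v) remain true, uniformly in $m$, if the left sides and the norms of $\psi$ are restricted to $|\alpha|\le m$.
\end{lemma}

\begin{proof}
If $|\alpha'|=|\alpha|-1$, then $\jb\alpha M_\alpha\le2\rho M_{\alpha'}$. Moving derivatives from $D^\alpha$ into the Sobolev norm gives (i).

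For the other parts we use Young's inequality $\ell^1*\ell^2\subset\ell^2$, the bounds
\[
\binom\alpha\gamma M_\alpha\le\binom{|\alpha|}{|\gamma|}M_\alpha\le M_\gamma M_{\alpha-\gamma},\qquad\jb\alpha\le\jb\gamma\jb{\alpha-\gamma},
\]
and Moser's inequality
\begin{equation}\label{moser}
\nm{\p_X^{\beta'}\varphi\,\p_X^{\beta''}\psi}_{L^2}\lesssim\nm\varphi_{L^\infty}\nm\psi_{H^k}+\nm\varphi_{H^k}\nm\psi_{L^\infty},\qquad|\beta'|+|\beta''|\le k .
\end{equation}
These give (ii), since the weight that falls on the $L^\infty$ factor is absorbed by (i).

In the terms of $\sT$ we have $|\beta'|<r$ and $|\beta'|+|\beta''|\le r$. Apply \eqref{moser} with $k=r-1$ to $\varphi$ and to $\psi$ or $\nabla\psi$. This yields the bound $\nm\varphi_{L^\infty}\nm\psi_{H^r}+\nm\varphi_{H^{r-1}}\nm\psi_{W^{1,\infty}}$. We use it for $D^\gamma\varphi$ and $D^{\alpha-\gamma}\psi$. By (i) with $k=1$, the weight $\jb\gamma$ on $\nm{D^\gamma\varphi}_{H^{r-1}}$ costs only $\nm\varphi_0$. This proves (iii).

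In (iv), consider first the terms where all of $D^\alpha$ falls on $\psi$. Integration by parts and \eqref{moser} give
\[
|(c\cdot DD^\alpha\psi,D^\alpha\psi)_{H^r}|\lesssim\big(\nm{\nabla c}_{L^\infty}\nm{D^\alpha\psi}_{H^r}+\nm c_{H^r}\nm{\nabla D^\alpha\psi}_{L^\infty}\big)\nm{D^\alpha\psi}_{H^r},
\]
which is acceptable by (i). The other terms are $\binom\alpha\gamma D^\gamma c\,D^{\gamma'}\psi$ with $\gamma\ne0$ and $|\gamma'|=|\alpha|-|\gamma|+1\le|\alpha|$. Since $\binom{|\alpha|}{|\gamma|}\ge|\gamma'|$,
\[
\binom\alpha\gamma M_\alpha\le\frac{|\gamma'|^\sigma}{\rho}\binom{|\alpha|}{|\gamma|}^{1-\sigma}M_\gamma M_{\gamma'}\le\frac{|\gamma'|}\rho M_\gamma M_{\gamma'} .
\]
Moreover $\jb\alpha^{s-1/2}|\gamma'|\le\jb\gamma^{1/2}\jb{\gamma'}^{s+1/2}$. By \eqref{moser} and (i), the $\nm\cdot_{s-1/2}$ norm of these terms is $\lesssim\rho^{-1}(|c|_*\nm\psi_{s+1/2}+\nm c_{1/2}|\psi|_*)$. This proves (iv).

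In (v), let $s=1$ for the first inequality and $s=0$ for the second. The terms $\varphi\,\p_X^\beta D^\alpha\psi$ contribute at least $\kappa_0\nm\psi_s^2$. The terms containing $D^\gamma\varphi$ with $\gamma\ne0$ have $\nm\cdot_s$ norm $\lesssim\rho|\varphi|_*\nm\psi_s+\nm\varphi_0|\psi|_*$, by (i) and the proofs of (ii) and (iii). Each remaining term has $L^2$ norm
\[
\lesssim\nm{\nabla\varphi}_{L^\infty}\nm{D^\alpha\psi}_{H^{r-1}}+\nm\varphi_{H^r}\nm{D^\alpha\psi}_{L^\infty}.
\]
We conclude with $\nm\cdot_{H^{r-1}}\le\delta\nm\cdot_{H^r}+C_\delta\nm\cdot_{L^\infty}$, taking $\delta$ and $\rho$ small.

Finally $\nm{D\psi}_{-1/2}\lesssim\rho^{-1}\nm\psi_{\sigma-1/2}\le\rho^{-1}\nm\psi_{3/2}$, because $\sigma\le2$. As $\jb\alpha^{-1/2}\le\jb{\alpha-\gamma}^{-1/2}\le1$, part (vi) follows in the same way as (ii). The last assertion holds because, in (i)--(v), the term of index $\alpha$ was bounded using only the terms of index at most $|\alpha|$ in the norms of $\psi$.
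\end{proof}

\begin{lemma}\label{coef}
For small $\eps$ and $\bar f\in\cB_\eps$ we have $\bar\kappa\ge\kappa_0$ and
\begin{gather}
\NN{\bar c}_{0,0}+\NN{(\bar\kappa,\bar P,\bar Q)}_{1,0}\le K,\qquad
\NN{\p_\theta(\bar\kappa,\bar P,\bar Q)}_{0,-1/4}+\NN{(\bar G,A(\bar f))}_{0,-1/2}\le C,\label{c1}\\
\sum_{\alpha\ne0}M_\alpha(\rho(t))[D^\alpha\bar\kappa]_{0,0;t}\le K\rho_1+CT^{1/4}.\label{c2}
\end{gather}
Moreover, for almost every $(t,\theta)$,
\begin{equation}\label{c3}
\begin{gathered}
\nm{(\bar c,\bar\kappa,\bar P,\bar Q)}_{1/2}\le K\bar\Xi,\qquad\nm{\bar\kappa_\theta}_0\le C(\bar\Theta+t^{-1/4}\bar\Xi),\\
\nm{\bar G}_{1/2}+\nm{\bar A}_{-1/2}\le C(t^{-1/4}\bar\Theta+t^{-1/2}\bar\Xi).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
If $T^{1/4}R_1\le1$, then \eqref{f0} gives $\NN{\bar f}_{2,0}\le K$ and $\NN{\bar f_\theta}_{1,-1/4}\le C$. Expand $(1-t\ell\cdot\bar g)^{-1}$ in a geometric series and use Lemma \ref{basic}(ii). For a nonlinearity $\Phi$ of class $i$ and small $T$ this gives $\NN{\Phi(\bar f)}_{i,0}\le K$ and $\nm{\Phi(\bar f)}_{1/2}\le K\bar\Xi$. If $i=1$, then $\p_\theta(\Phi(\bar f))$ is a linear form in $(t^{-1/4},\bar f_\theta)$ whose coefficients are nonlinearities of class $0$. Now \eqref{c1} and \eqref{c3} follow from Lemma \ref{basic}(ii) and (vi). In the bound for $\nm{\bar G}_{1/2}$ we use that $G$ does not contain $a_\theta$.

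In the same way, $\NN{\kappa(\bar f)-\kappa(S_\eps f^0)}_{0,0}\le CT^{1/4}$, while the norm of $\kappa(S_\eps f^0)$ is bounded by $K$ even with the radius $\rho_0$. This gives \eqref{c2}. The lower bound for $\bar\kappa$ holds because $\sup|\bar f-f_0|\le CT^{1/4}+o(1)$ as $\eps\to0$.
\end{proof}

\section{Estimate on $\NN{f-S_\eps f^0}_{2,1/4}$}\label{s3}

In this section and the next we fix $\bar f\in\cB_\eps$ and an integer $m$. All norms of expressions containing the solution $f$ of \eqref{Lin} are restricted to $|\alpha|\le m$, and no constant depends on $m$. We write
\[
\tilde f=(\tilde a,\tilde g)=f-S_\eps f^0,\qquad Y=1+\NN{\tilde f}_{2,1/4},\qquad H=\cE(f).
\]

\begin{proposition}\label{low}
The problem \eqref{Lin} has a unique solution, and $[\p_X^\beta\tilde f]_{2,1/4;T}<\infty$ for all $\beta$. In particular $Y$ and $H$ are finite. If $\rho_1$ is small in terms of the system and $f_0$, then
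\[
Y\le K_1+CT^{1/12}(Y+H+R_2),
\]
where $K_1\ge1$ depends only on the system and $f_0$.
\end{proposition}

The proof rests on two lemmas.

\begin{lemma}\label{schauder}
Let $\nu'\in\{0,\frac12\}$, and let the right side of \eqref{sch} be finite for $t=T$. The problem
\[
\varphi_t+\frac{\nu'}t\varphi-\bar\kappa\varphi_{\theta\theta}=\Sigma,\qquad\varphi|_{t=0}=0,
\]
with either $\varphi=0$ or $\varphi_\theta=\psi$ at $\theta=0$, has a unique solution. For $t\le T$,
\begin{equation}\label{sch}
[\varphi]_{2,1/4;t}\le K\big([\Sigma]_{0,-3/4;t}+[\psi]_{1,-1/4;t}\big),
\end{equation}
where $\psi=0$ in the Dirichlet case. Existence and uniqueness persist if $\cT\varphi$ is added to the left side. In both cases, if all $X$-derivatives of $\Sigma,\psi$ have finite norms as in \eqref{sch}, then so do those of $\varphi$.
\end{lemma}

\begin{proof}
Regard $X$ as a parameter. Uniqueness follows from the maximum principle. Multiply $\Sigma$ and $\psi$ by $\chi(t/\delta)$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty[$. This increases their norms by at most a fixed factor, and the resulting problem is solvable in H\"older spaces \cite[Ch.~IV, \S5]{LSU}.

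Suppose $|\Sigma|\le\Lambda t^{-3/4}$ and $|\psi|\le\Lambda t^{-1/4}$. Then $\Lambda t^{1/4}(4\sup\bar\kappa+4+e^{-\theta/\sqrt t})$ is a supersolution, so $|\varphi|\le K\Lambda t^{1/4}$. After the scaling $(t,\theta)=(st',\sqrt s\,\theta')$, the equation is uniformly parabolic for $\frac14\le t'\le1$, with coefficients bounded in $C^{1/2}$. The local Schauder estimates \cite[Ch.~IV, \S10]{LSU} bound the $C^{5/2}(\mathcal Q)$ norm of the solution by its supremum, the $C^{1/2}$ norm of the source and the $C^{3/2}$ norm of the Neumann datum on this larger set. Letting $\delta\to0$ gives a solution and \eqref{sch} without $X$-derivatives. The $X$-derivatives are estimated successively by difference quotients.

With $\cT$, we look for $\varphi=\sum_{i\ge0}\varphi_i$. Here $\varphi_0$ is the solution just found, and $\varphi_{i+1}$ has source $-\cT\varphi_i$ and zero boundary data. For fixed $(t,\theta)$, $\cT$ is an integral operator in $X$ with a smooth kernel, which is of class $(0,0)$ in $(t,\theta)$. The maximum principle gives $\sup|\varphi_{i+1}(t)|\le C_\eps\int_0^t\sup|\varphi_i|\,dt'$, so $\sup t^{-1/4}|\varphi_i|\le C_\eps^{i+1}/i!$. By \eqref{sch} and interpolation between H\"older norms,
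\[
[\varphi_{i+1}]_{2,1/4;T}\le\tfrac12[\varphi_i]_{2,1/4;T}+C_\eps\sup t^{-1/4}|\varphi_i| .
\]
Hence the series converges. The source $\cT\varphi$ is smooth in $X$, which gives the last assertion. Uniqueness follows from the maximum principle and Gronwall's lemma.
\end{proof}

\begin{lemma}\label{interp}
For any $f$, with or without the restriction $|\alpha|\le m$,
\[
\NN{\nabla f}_{0,-1/6}\le K\big(\NN f_{2,0}+\cE(f)\big).
\]
\end{lemma}

\begin{proof}
For $\chi$ defined on $\mathcal Q$ let $\nm\chi_\circ=\sup_{t,j}\nm{\chi(t)}_{L^2(j,j+1)}$. The interpolation inequalities $\nm\chi_{L^\infty}\lesssim\nm\chi_{C^{5/2}}^{1/6}\nm\chi_\circ^{5/6}$ and $\nm\chi_{C^{1/2}}\lesssim\nm\chi_{C^{5/2}}^{1/5}\nm\chi_{L^\infty}^{4/5}$ give
\begin{equation}\label{int}
\nm\chi_{C^{1/2}}\lesssim\nm\chi_{C^{5/2}}^{1/3}\nm\chi_\circ^{2/3}.
\end{equation}
Fix $t$ and $\alpha$. Put $r'=r-n-1$ and
\[
A_\alpha=[D^\alpha f]_{2,0;t},\qquad B_\alpha=\sup_{t'\le t,\ j\ge0}\nm{D^\alpha f(t')}_{L^2(j,j+1;H^{r'})} .
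\]
Let $\Delta_k$, $k\ge0$, be the dyadic blocks in $X$. For $|\beta|\le3$ and $s\le t$ take $\chi=(\p_X^\beta\Delta_kD^\alpha f)(s\,\cdot,X,\sqrt s\,\cdot)$. By Bernstein's inequalities,
\[
\nm\chi_{C^{5/2}}\lesssim2^kA_\alpha,\qquad\nm\chi_\circ\lesssim s^{-1/4}2^{k(3+d/2-r')}B_\alpha .
\]
Condition \eqref{r} says that $\frac13+\frac23(3+\frac d2-r')<0$. So we can sum \eqref{int} over $k$, and we get $[\nabla D^\alpha f]_{0,-1/6;t}\lesssim A_\alpha+B_\alpha$. Since $\rho$ is decreasing, Lemma \ref{basic}(i) gives $M_\alpha(\rho(t))B_\alpha\lesssim\jb\alpha^{-n-1}\cE(f)$. This is summable over $\mathbb Z_+^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
Since $\nu a^0=0$, the problem \eqref{Lin} reads
\begin{align*}
\tilde g_t-\bar\kappa\tilde g_{\theta\theta}&=(\bar\kappa-1)S_\eps g^0_{\theta\theta}-\cT g+\bar G,\\
\tilde a_t+\frac\nu t\tilde a-\bar\kappa\tilde a_{\theta\theta}&=(\bar\kappa-1)S_\eps a^0_{\theta\theta}+\bar\kappa\bar P\cdot g_{\theta\theta}-\cT a+\bar\kappa(\bar P_\theta\cdot g_\theta+\bar Q_\theta)+\bar A,
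\end{align*}
with $\tilde g=0$ and $\tilde a_\theta=-\bar P\cdot g_\theta-\bar Q$ at $\theta=0$. Lemma \ref{interp}, applied to $\bar f$, and \eqref{c1} give $\NN{\bar A}_{0,-2/3}\le C(1+R_2)$. The first assertions now follow from Lemma \ref{schauder}, applied first to $\tilde g$ and then to $\tilde a$.

Apply $D^\alpha$ to the equation in Lemma \ref{schauder}, use \eqref{sch}, and sum with the weights $M_\alpha(\rho(t))$. By \eqref{c2}, the commutators with $\bar\kappa$ contribute at most $(K\rho_1+CT^{1/4})\NN\varphi_{2,1/4}$. They are absorbed for small $\rho_1$ and $T$, so
\[
\NN\varphi_{2,1/4}\le K\big(\NN\Sigma_{0,-3/4}+\NN\psi_{1,-1/4}\big).
\]
By Lemma \ref{interp}, $\NN{\cT f}_{0,-1/6}\le K(Y+H)$. Using \eqref{f0} and \eqref{c1}, we obtain
\begin{align*}
\NN{\tilde g}_{2,1/4}&\le K+CT^{1/4}(Y+H),\\
\NN{\tilde a}_{2,1/4}&\le K\big(1+\NN{\tilde g}_{2,1/4}\big)+CT^{1/12}(Y+H+R_2).
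\end{align*}
Inserting the first inequality into the second completes the proof.
\end{proof}

\section{Estimate on $\cE(f)$}\label{s4}

\begin{proposition}\label{top}
If $\rho_1$ is small in terms of the system and $f_0$, then the solution of \eqref{Lin} satisfies
\[
H^2\le K_2+C\lambda^{-1/2}\big(H^2+Y^2R_2^2\big),
\]
where $K_2\ge\cE(f^0)^2$ depends only on the system and $f_0$.
\end{proposition}

Fix $\omega=\omega_j$ and note that $|\omega'|\le\omega$. Integrals in this section are over $\theta>0$. We put
\[
\mathcal R=t^{-1/4}(\Theta+Y\bar\Theta)\,\Xi+t^{-3/4}(\Xi^2+Y^2\bar\Xi^2).
\]
We shall use Lemma \ref{coef} together with
\begin{equation}\label{lowf}
|f|_*+t^{1/4}|f_\theta|_*+t^{3/4}|g_{\theta\theta}|_*\le KY .
\end{equation}

\begin{lemma}\label{lg}
We have
\[
\frac12\frac d{dt}\int\omega\nm g_1^2+\frac\lambda4t^{-3/4}\int\omega\big(\nm g_{3/2}^2-\nm g_1^2\big)+\frac{\kappa_0}2\int\omega\nm{g_\theta}_1^2\le C\int\omega\mathcal R .
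\]
\end{lemma}

\begin{proof}
By the definition of $\rho(t)$, the first two terms add up to $\int\omega(g_t,g)_1$. The operator $F\p_xS_\eps$ is skew-symmetric and $S_\eps$ is symmetric. So Lemma \ref{basic}(iv) gives $|(\cT g,g)_1|\le C(\Xi+Y\bar\Xi)\Xi\le C\mathcal R$. By \eqref{c3}, $|(\bar G,g)_1|\le\nm{\bar G}_{1/2}\Xi\le C\mathcal R$.

For the diffusion term, write
\[
\bar\kappa g_{\theta\theta}=\p_\theta\sT(\bar\kappa,g_\theta)-\sT(\bar\kappa_\theta,g_\theta)+\sR(\bar\kappa,g_{\theta\theta}).
\]
Since $g$ vanishes at $\theta=0$,
\begin{multline*}
\int\omega(\bar\kappa g_{\theta\theta},g)_1\le-\int\omega\big(\sT(\bar\kappa,g_\theta),g_\theta\big)_1\\
+\int\omega\Big(\nm{\sT(\bar\kappa,g_\theta)}_1+\nm{\sT(\bar\kappa_\theta,g_\theta)}_1+\nm{\sR(\bar\kappa,g_{\theta\theta})}_{1/2}\Big)\Xi .
\end{multline*}
Lemma \ref{basic}(v), (iii), (ii) and \eqref{lowf} give, respectively,
\begin{align*}
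\big(\sT(\bar\kappa,g_\theta),g_\theta\big)_1&\ge\tfrac12\kappa_0\nm{g_\theta}_1^2-Ct^{-1/2}Y^2\bar\Xi^2,\\
\nm{\sT(\bar\kappa,g_\theta)}_1+\nm{\sT(\bar\kappa_\theta,g_\theta)}_1&\le Ct^{-1/4}(\Theta+Y\bar\Theta)+Ct^{-1/2}Y\bar\Xi,\\
\nm{\sR(\bar\kappa,g_{\theta\theta})}_{1/2}&\le Ct^{-3/4}Y\bar\Xi .
\end{align*}
Every error term is therefore at most $C\mathcal R$.
\end{proof}

\begin{lemma}\label{la}
We have
\[
\frac12\frac d{dt}\int\omega\nm a_0^2+\frac\lambda4t^{-3/4}\int\omega\big(\nm a_{1/2}^2-\nm a_0^2\big)+\frac{\kappa_0}4\int\omega\nm{a_\theta}_0^2\le\int\omega\big(K\nm{g_\theta}_1^2+C\mathcal R\big).
\]
\end{lemma}

\begin{proof}
The term $\nu a/t$ has a favourable sign. As before $|(\cT a,a)_0|\le C\mathcal R$, and $|(\bar A,a)_0|\le\nm{\bar A}_{-1/2}\Xi\le C\mathcal R$. Since $\cJ$ vanishes at $\theta=0$,
\[
\int\omega(\bar\kappa\p_\theta\cJ,a)_0\le-\int\omega(\bar\kappa\cJ,a_\theta)_0+\int\omega\big(\nm{\bar\kappa\cJ}_0+\nm{\bar\kappa_\theta\cJ}_0\big)\Xi .
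\]
By Lemma \ref{basic}(ii), $\nm{\bar\kappa(\cJ-a_\theta)}_0\le K\nm{g_\theta}_1+Kt^{-1/4}Y\bar\Xi$. With Lemma \ref{basic}(v) this yields
\[
(\bar\kappa\cJ,a_\theta)_0\ge\tfrac14\kappa_0\nm{a_\theta}_0^2-K\nm{g_\theta}_1^2-Ct^{-1/2}Y^2\bar\Xi^2 .
\]
Finally, $|\cJ|_*\le Kt^{-1/4}Y$ and $\nm\cJ_0\le K(\Theta+t^{-1/4}Y\bar\Xi)$. Hence
\[
\nm{\bar\kappa\cJ}_0+\nm{\bar\kappa_\theta\cJ}_0\le Ct^{-1/4}(\Theta+Y\bar\Theta)+Ct^{-1/2}Y\bar\Xi,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{top}]
Add a large multiple of Lemma \ref{lg} to Lemma \ref{la}, so that the term $K\nm{g_\theta}_1^2$ is absorbed. Multiply by $e^{-2\lambda t^{1/4}}\in[\frac12,1]$, which removes the negative terms on the left, and integrate in time. Since $\lambda\int_0^T\!\int\omega t^{-3/4}\le2$, we obtain
\[
H^2\le K_2+C\sup_j\int_0^T\!\!\int\omega_j\mathcal R .
\]
By Young's inequality,
\[
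\mathcal R\le2\lambda^{-1/2}\big[\Theta^2+\lambda t^{-3/4}\Xi^2+Y^2(\bar\Theta^2+\lambda t^{-3/4}\bar\Xi^2)\big].
\]
The proposition follows, because $\cE(\bar f)\le R_2$.
\end{proof}

\section{Proof of the a priori estimate and of Theorem \ref{thmS}}\label{s5}

\begin{proof}[Proof of Theorem \ref{apriori}]
Fix $\rho_1$ as in Propositions \ref{low} and \ref{top}, and set $R_1=2K_1$ and $R_2^2=4K_2$. This fixes $C$, and $S_\eps f^0\in\cB_\eps$. Choose $\lambda$ with $C\lambda^{-1/2}R_1^2\le\frac14$. Proposition \ref{top} gives
\[
H^2\le\tfrac12R_2^2\big(1+Y^2/R_1^2\big),
\]
and in particular $H\le R_2Y$. Proposition \ref{low} then gives $Y\le K_1+CT^{1/12}(1+2R_2)Y$. For small $T$ it follows that $Y\le R_1$, and hence $H\le R_2$. Letting $m\to\infty$ we get $f\in\cB_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmS}]
\underline{\it Existence}. Give $\cB_\eps$ the topology of locally uniform convergence on $]0,T]\times\T^d\times[0,\infty[$. The set is convex. It is compact by the Arzel\`a--Ascoli theorem and the lower semicontinuity of the norms. On $\cB_\eps$ the functions $\nabla f,f_t,f_\theta,f_{\theta\theta}$ are locally bounded and equicontinuous, so they converge whenever $f$ does. Thus, if $\bar f_i\to\bar f$, every limit point of the corresponding solutions solves \eqref{Lin} for $\bar f$. By uniqueness, the map $\bar f\mapsto f$ is continuous. The Schauder--Tychonoff theorem provides a fixed point $f^\eps$.

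The same compactness lets us pass to the limit along a sequence $\eps\to0$. The limit solves \eqref{S} and satisfies $\kappa\ge\kappa_0$, $\NN{f-f^0}_{2,1/4}\le R_1$ and $\cE(f)\le R_2$. By scaling, $[\cdot]_{0,1/4;T}$ controls the $C^{1/2}_\theta$ norm uniformly in time. Hence $f$ is regular. If $f_0=0$, then $f^0=0$, and the last assertion of the theorem follows.

\medskip
\noindent\underline{\it Uniqueness}. Let $f'$ be a regular solution that agrees with $f$ up to a time $t_0\ge0$. It suffices to prove that they agree slightly beyond $t_0$, where they are uniformly close. Let $\delta$ denote differences, and evaluate $\cD,\kappa,P$ at $f$. By Definition \ref{def},
\begin{align*}
\cD\,\delta g-\kappa\,\delta g_{\theta\theta}&=O\big(t^{-3/4}|\delta f|+t^{-1/4}|\delta g_\theta|\big),\\
\cD\,\delta a+\frac\nu t\delta a-\kappa\,\p_\theta\delta\cJ&=O\big(t^{-1/2}|D\delta g|+t^{-3/4}|\delta f|+t^{-1/4}|\delta f_\theta|\big),\\
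\delta\cJ&=\delta a_\theta+P\cdot\delta g_\theta+O(t^{-1/4}|\delta f|).
\end{align*}
Moreover $\delta g=\delta\cJ=0$ at $\theta=0$, $Dc$ is bounded, and $|\kappa_\theta|\le Ct^{-1/4}$.

Let $\nm\cdot$ be the norm of $L^2(e^{-\theta}dXd\theta)$, and put $E=\nm{\delta a}^2+\Lambda^2\nm{\delta g}^2$ with $\Lambda$ large. Test the equations with $\Lambda^2e^{-\theta}\delta g$ and $e^{-\theta}\delta a$. All terms containing $\delta f_\theta$ are absorbed by the dissipation $\kappa_0(\nm{\delta a_\theta}^2+\Lambda^2\nm{\delta g_\theta}^2)$, and we get
\[
E'\le C\Lambda t^{-3/4}E+Ct^{-1/2}\nm{D\delta g}\,\nm{\delta a},
\]
with $C$ independent of $\Lambda$. The function $\delta g$ is uniformly Gevrey of index at most $2$ in the last $n$ variables. Splitting its Fourier series at the frequency $\Lambda^2$ gives
\[
\nm{D\delta g}\le\Lambda^2\nm{\delta g}+Ce^{-c_0\Lambda}
\]
for some $c_0>0$. Hence $E'\le C\Lambda t^{-3/4}(E+e^{-2c_0\Lambda})$, and
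\[
E(t)\le\exp\big(-2c_0\Lambda+4C\Lambda(t^{1/4}-t_0^{1/4})\big).
\]
Letting $\Lambda\to\infty$ shows that $\delta f=0$ for $t$ near $t_0$.
\end{proof}

\section{Proof of the main results}\label{s6}

We first write the Prandtl system in a normal coordinate.

\begin{lemma}\label{change}
Let $q$ and $\bu$ be $C^1$ in $(t,X,\theta)$ and $C^2$ in $\theta$ for $t>0$, and let $\theta$ be the normal coordinate given by \eqref{Z}. Put $b=L\theta$ and $j=q_\theta+b/q$. In the variables $(t,X,\theta)$ we have
\begin{equation}\label{w}
w=Z_t+\bu\cdot\nabla Z+j,\qquad L=\p_t+\bu\cdot\nabla+b\p_\theta-q^2\p_\theta^2 ,
\end{equation}
so that prescribing $w$ is the same as prescribing $b$. Incompressibility and $w|_{z=0}=0$ are equivalent to
\begin{equation}\label{mass}
\p_t(1/q)+\dv(\bu/q)+\p_\theta j=0,\qquad j|_{\theta=0}=0 .
\end{equation}
With $J=2qj=\p_\theta(q^2)+2b$, the equation in \eqref{mass} can be written as
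\begin{equation}\label{mass2}
(\p_t+\bu\cdot\nabla)q^2-q^2J_\theta=2q^2\dv\bu-\tfrac12J\,\p_\theta(q^2).
\end{equation}
\end{lemma}

\begin{proof}
We have $\theta_t=-qZ_t$, $\nabla\theta=-q\nabla Z$ and $\theta_{zz}=qq_\theta$, which give \eqref{w}. The tangential divergence at fixed $z$ equals $\dv\bu-q\bu_\theta\cdot\nabla Z$. Adding $qw_\theta$ to it gives $q$ times the left side of the equation in \eqref{mass}. Multiplying that equation by $-2q^3$ gives \eqref{mass2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
\underline{\it Existence and uniqueness}. Take $b=0$, $\bu=\bh+g$ and $q^2=\kappa=1+\sqrt t\,a$. Let $\cD=\p_t+(\bh+g)\cdot\nabla$. By Lemma \ref{change}, the Prandtl system becomes
\begin{equation}\label{SA}
\left\{\begin{aligned}
&\cD g-\kappa g_{\theta\theta}=t^{-1/2}a\,(t\bh_{\theta\theta})-(\bh+g)\cdot\nabla\bh-\nabla p,\\
&\cD a+\frac a{2t}-\kappa a_{\theta\theta}=2t^{-1/2}\kappa\,(\dv g+\dv\bh)-\tfrac12\sqrt t\,a_\theta^2,
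\end{aligned}\right.
\end{equation}
with $g=a_\theta=0$ at $\theta=0$ and zero initial data. By the heat kernel formula, the odd extension of $\bh$ is entire in $\theta$, and
\begin{equation}\label{heat}
|(t\p_t)^i(\sqrt t\,\p_\theta)^k\p_X^\alpha\bh|\le C_{i,k}C^{|\alpha|}(|\alpha|!)^\sigma\qquad\text{for }|\operatorname{Im}\theta|\le2\sqrt t .
\end{equation}
So $\bh$, $\nabla\bh$ and $t\bh_{\theta\theta}$ are coefficients of class $0$, and so is $\nabla p$. Assumption \ref{assS} holds with $n=d=2$, $F=0$ and $\nu=\frac12$. Theorem \ref{thmS} gives a unique regular solution $f$, and \eqref{Z}, \eqref{w} define $(\bu,w)$.

Since $g=O(t^{1/4})$ and $\theta-z=O(t^{3/4}z)$, we have $\bu(t,X,z)-\bh(t,X,z)=O(t^{1/4}(1+z))$. Thus the initial value is attained.

\medskip
\noindent\underline{\it The far field}. By Bernoulli's law, $L(\bu-\bU)=-(\bu-\bU)\cdot\nabla\bU$. Hence $L|\bu-\bU|^2\le C|\bu-\bU|^2$. Suppose $\bu_0\to\bU(0,\cdot)$ uniformly, and let $\delta>0$. Then $|\bu-\bU|^2\le\delta+C_\delta e^{-\theta}$ at $\theta=0$, and also for all sufficiently small $t$. The coefficients of $L$ in \eqref{w} are bounded. So the maximum principle gives $|\bu-\bU|^2\le e^{C't}(\delta+C_\delta e^{-\theta})$ with $C'$ independent of $\delta$. This proves \eqref{far}.

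\medskip
\noindent\underline{\it Proof of \eqref{phys}}. We obtain regularity in $\theta$ by adding a parameter, following an idea of Angenent \cite{An}. For $s\in\T$ and $t\le\frac12$ let
\[
\Psi(t,s,\theta)=\theta+t^{3/4}\sin s\,\tanh\theta .
\]
Substitute $f^\sharp(t,X,s,\theta)=f(t,X,\Psi)$ in \eqref{SA}. The coefficients are composed with $\Psi$, the diffusivity becomes $\kappa/\Psi_\theta^2$, and $a_\theta^2$ becomes $(a_\theta^\sharp/\Psi_\theta)^2$. The right sides gain the term
\[
\big(\Psi_t/\Psi_\theta-\kappa\Psi_{\theta\theta}/\Psi_\theta^3\big)f^\sharp_\theta,\qquad\text{where }\Psi_t=\tfrac34t^{-1/4}\sin s\tanh\theta .
\]
By \eqref{heat} and Cauchy's estimates in the strip $|\operatorname{Im}s|\le1$, the composed coefficients are of class $0$ in $(X,s)$. The new system therefore satisfies Assumption \ref{assS} with $n=d=3$.

Take its regular solution, fix $s$, and undo the substitution. The result is a regular solution of \eqref{SA}, so it equals $f$. After decreasing $T$, we conclude that $\bu(t,X,\Psi)$ and $1/q(t,X,\Psi)$ are Gevrey of index $\sigma$ in $(X,s)$, uniformly in $(t,\theta)$. By the last assertion of Theorem \ref{thmS}, $t^{-3/4}(1/q-1)$ is also uniformly Gevrey in $X$.

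Fix $t>0$, $X_*$ and $0<z\le R$, and let $\theta_*=\theta(t,X_*,z)$. Consider
\begin{align*}
W(X,s)&=\frac{Z(t,X,\Psi(t,s,\theta_*))-z}{t^{3/4}\tanh\theta_*}\\
&=\int_0^s\frac{\cos s'\,ds'}{q(t,X,\Psi(t,s',\theta_*))}+\frac{t^{-3/4}}{\tanh\theta_*}\int_0^{\theta_*}\Big(\frac1{q(t,X,\theta)}-\frac1{q(t,X_*,\theta)}\Big)d\theta .
\end{align*}
Since $\theta_*/\tanh\theta_*\le1+\theta_*$, this function has Gevrey bounds that depend on $R$ but not on $t,X_*,z$. Moreover $W(X_*,0)=0$, and $\p_sW(X_*,0)=1/q$ is bounded below. The implicit function theorem in Gevrey classes \cite{Ko} gives a solution $s(X)$ of $W=0$ near $X_*$, with Gevrey bounds that depend only on those of $W$ and on this lower bound. The velocity at height $z$ is $\bu(t,X,\Psi(t,s(X),\theta_*))$. Gevrey bounds are stable under composition, so \eqref{phys} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We use Theorem \ref{thmS} with $d=2$, $n=1$ and $\nu=0$. Condition \eqref{r} is then $r\ge7$.

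\medskip
\noindent\underline{\it Case (b)}. Here $\p_xp=0$, $\bu=(F(\theta),g)$ and $a=q^2$. The equation for $u$ is equivalent to $b=aF''/F'$. With $\cD=\p_t+F\p_x+g\p_y$ and $\cJ=a_\theta+2b$, the remaining equations are
\[
\cD g-ag_{\theta\theta}=-bg_\theta-\p_yp,\qquad\cD a-a\p_\theta\cJ=2a\p_yg-\tfrac12a_\theta\cJ,
\]
and $g=\cJ=0$ at $\theta=0$. Theorem \ref{thmS} applies. Clearly $u\to1$ at infinity. The condition \eqref{far} for $v$ is understood, as usual, to hold for the data at $t=0$. That convergence is uniform because $v_0$ is Lipschitz in $X$ at fixed $\theta_0$. It then propagates by the maximum principle, as in the preceding proof.

\medskip
\noindent\underline{\it Case (a): the new variables}. Gevrey classes are stable under flows, composition and inversion \cite{Ko}. By the method of characteristics, $\tau$ is Gevrey of index $\sigma$. As $\tau_t=U>0$ at $t=0$, the map $(t,X)\mapsto(\tau,X)$ is a Gevrey change of variables for small $t$. Derivatives of $\tau$ and $p$ are always taken in the variables $(t,X)$, and then regarded as given functions of $(\tau,X)$. Since $\nabla\tau$ vanishes at $\tau=0$, the quotient $\nabla\tau/\tau$ is Gevrey too.

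Put $\mu=V/U$ and $\bc=\bu/N$. Then \eqref{unk} is equivalent to
\begin{equation}\label{c}
\bc=(F,\ \mu F+e^{-\theta}g),\qquad N=\frac{\tau_t}{1-\bc\cdot\nabla\tau},\qquad q=\frac{N\sqrt a}{\tau_t}.
\end{equation}
We have
\[
1-\bc\cdot\nabla\tau=\big(1-F(\tau_x+\mu\tau_y)\big)(1-\tau\ell g),\qquad \ell=\frac{e^{-\theta}\tau_y/\tau}{1-F(\tau_x+\mu\tau_y)} .
\]
So, with $\tau$ as the time, $N$ and $1/N$ are nonlinearities of class $1$. In the variables $(\tau,X,\theta)$, the operator $\p_t+\bu\cdot\nabla$ of \eqref{w} becomes $N\cD$, where
\[
\cD=\p_\tau+F(\theta)\p_x+c_2\p_y .
\]

\medskip
\noindent\underline{\it The momentum equations}. Let $\Gamma=\tau_{tt}+2\bu\cdot\nabla\tau_t+\bu\cdot(\nabla^2\tau)\bu$, so that $LN=\Gamma+\nabla\tau\cdot L\bu$. Applying $L$ to $\bu=N\bc$ gives
\[
NL\bc-2N_z\bc_z=(I-\bc\otimes\nabla\tau)L\bu-\Gamma\bc .
\]
The matrix on the right has determinant $\tau_t/N\ne0$. Hence $L\bu=-\nabla p$ is equivalent to
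\begin{equation}\label{mom}
(N\cD+b'\p_\theta-q^2\p_\theta^2)\bc=\mathbf m:=-\frac1N\big[(I-\bc\otimes\nabla\tau)\nabla p+\Gamma\bc\big],\qquad b'=b-2q^2\frac{N_\theta}N .
\end{equation}
By \eqref{c}, $1/N$ is affine in $\bc$. So $m_1$ and $m_2-Nc_1\cD\mu$ are polynomials in $(\bc,N)$ whose coefficients are Gevrey functions of $(\tau,X)$.

The outer flow is a solution of $L\bu=-\nabla p$ that does not depend on $z$. For it, \eqref{clock} gives $N=U$ and $\bc=(1,\mu)$. By \eqref{mom}, both polynomials vanish at this point. On the other hand,
\begin{equation}\label{decay}
\bc-(1,\mu)=e^{-\theta}(-1,\ g-\mu),\qquad N-U=\frac{NU}{\tau_t}\big(\bc-(1,\mu)\big)\cdot\nabla\tau .
\end{equation}
It follows that
\[
k_1=e^\theta m_1\qquad\text{and}\qquad k_2=e^\theta(m_2-NF\cD\mu)
\]
are nonlinearities of class $1$.

Since $F'=-F''=e^{-\theta}$, the first component of \eqref{mom} says that $b'=k_1-q^2$. This determines $b$, and hence $w$. Next,
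\[
\p_\theta c_2=e^{-\theta}(g_\theta-g+\mu),\qquad(\p_\theta+\p_\theta^2)c_2=e^{-\theta}(g_{\theta\theta}-g_\theta).
\]
With $\kappa=q^2/N=aN/\tau_t^2$, the second component of \eqref{mom} becomes
\begin{equation}\label{eqg}
\cD g-\kappa g_{\theta\theta}=-\kappa g_\theta+\frac{k_2-k_1(g_\theta-g+\mu)}N .
\end{equation}

\medskip
\noindent\underline{\it The incompressibility condition}. From $b'=k_1-q^2$ and \eqref{c} we find
\[
j=\frac{N\cJ}{2\tau_t\sqrt a},\qquad\cJ=a_\theta+6a\frac{N_\theta}N-2a+\frac{2k_1\tau_t^2}{N^2},
\]
where
\[
\frac{N_\theta}N=\frac{Ne^{-\theta}}{\tau_t}\big(\tau_x+(g_\theta-g+\mu)\tau_y\big).
\]
Thus $\cJ=a_\theta+Pg_\theta+Q$ with $P,Q$ of class $1$. The map $(t,X)\mapsto(\tau,X)$ has Jacobian $\tau_t$. By the transformation rule for a divergence, the equation in \eqref{mass} becomes
\[
\tau_t\big[\p_\tau(a^{-1/2})+\dv(a^{-1/2}\bc)\big]+\p_\theta j=0 .
\]
Here $\dv\bc=\p_yc_2$, so no $x$-derivative of the unknowns appears outside $\cD$. We obtain
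\begin{equation}\label{eqa}
\cD a-\kappa\p_\theta\cJ=2a\big(e^{-\theta}\p_yg+F\p_y\mu\big)+\tau_t^{-2}\big(aN_\theta-\tfrac12Na_\theta\big)\cJ .
\end{equation}
The conditions at the wall are $g=\cJ=0$.

\medskip
\noindent\underline{\it Conclusion}. At $\tau=0$ we have $N=\tau_t=U$. So the initial value is $(a_0,g_0)$, and $\kappa=a_0/U$ is initially bounded below. The system \eqref{eqg}--\eqref{eqa} satisfies Assumption \ref{assS}, and Theorem \ref{thmS} gives a unique regular solution. For small $T$, the functions $N$ and $a$ lie between positive constants. Every step above is reversible. Thus \eqref{c}, \eqref{Z} and \eqref{w} define a classical solution of \eqref{P}, which is unique in the stated class. By \eqref{decay}, $\bu-\bU=O(e^{-\theta})$, so \eqref{far} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The coordinate $\theta_0=-\log(1-\tanh\zeta)$ depends on $\zeta$ alone, and $d\theta_0/d\zeta=1+\tanh\zeta$. Hence $g_0=0$ and
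\[
\sqrt{a_0}=\frac{1+\tanh\zeta}{1+\delta\phi'(\zeta)(\sin y+\xi(x))}.
\]
So Assumption \ref{ass}(a) holds for small $\delta$.

Suppose that a solution with the stated regularity exists. Choose a non-zero $\chi(y,\eta)\ge0$ in $C_0^\infty(\T\times]0,1[)$, supported in a small disc on which $\phi(\zeta)\phi'(\zeta)\cos y\ne0$, where $\eta=\tanh\zeta$. Then $\p_yu_0\ne0$ wherever $(y,u_0)\in\operatorname{supp}\chi$. Fix $R$ large. The function $u$ is continuous up to $t=0$, and so is $\p_yu$, by interpolation. Therefore, for small $t$ and $z\le R$, the function $\chi(y,u)$ vanishes near $z=0$ and near $z=R$, and $|\p_yu|$ is bounded below on its support.

For an integer $k\ge1$ set
\[
\Phi(t,x,y,\eta)=\chi(y,\eta)e^{-ik(x-t\eta)},\qquad I_k(t)=\int_{\T^2\times]0,R[}\Phi(t,x,y,u)\,dXdz .
\]
We have $\Phi_t+\eta\Phi_x=0$ and $Lu=0$, and the velocity is divergence free. Hence
\[
I_k'(t)=\int\big(v\,\Phi_y-(\p_zu)^2\Phi_{\eta\eta}\big)\big|_{\eta=u}\,dXdz .
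\]
By Moser's product and composition inequalities, the integrand is $e^{-ikx}$ times a function whose $H^r_x$ norm is at most $C(1+kt)^{r+2}(1+\nm{(u,v,\p_zu)}_{H^r_x})$. Consequently $|I_k'(t)|\le C(1+kt)^{r+2}k^{-r}$. With $\epsilon=1/(2r+6)$ and $t_k=k^{\epsilon-1}$, this gives
\[
|I_k(t_k)-I_k(0)|\le Ck^{-r-1/2}.
\]
At time $t_k$ the integrand of $I_k$ is $e^{-ikx}\chi(y,u)e^{ik^\epsilon u}$. All $y$-derivatives of $u$ are bounded, and $|\p_yu|$ is bounded below on the support. Repeated integration by parts in $y$ shows that $I_k(t_k)=O(k^{-m})$ for every $m$. Thus $I_k(0)=O(k^{-r-1/2})$.

On the other hand, changing the variable from $z$ to $\zeta$ gives
\[
I_k(0)=\delta\Big(\iint\chi(y,\tanh\zeta)\phi'(\zeta)\,dyd\zeta\Big)\int_\T\xi(x)e^{-ikx}dx .
\]
For $k=2^j$ this is a fixed non-zero multiple of $j^{-2}k^{-r}$, which is a contradiction.
\end{proof}

\end{document}
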